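\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\allowdisplaybreaks

\title[Moderate deviations for reaction diffusion models]{Moderate deviation principles for reaction diffusion models at all moderate scales}
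\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the symmetric exclusion process on the $d$-dimensional torus of side $n$, sped up by $n^2$ and superposed with a Glauber dynamics. We prove the sample path moderate deviation principle for the density field centered at its mean, in every dimension, for arbitrary local flip rates and smooth initial profiles, and for every normalization $n^{d/2}\ll a_n\ll n^d$. For the model of Gon\c{c}alves, Jara, Marinho and Menezes with nonzero interaction, we show that the field can be centered at the hydrodynamic density if and only if $a_n\gg n^{d-2}$. We also prove moderate deviations for the stationary state of that model, for all values of its parameters. The main tool is a Gaussian concentration inequality whose constant does not depend on the speed of the exclusion dynamics.
\end{abstract}

\maketitle

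\section{Introduction}

The hydrodynamic limit of a particle system on a torus with $n^d$ sites is a law of large numbers for its density field \cite{KL}. The number of particles in a macroscopic region typically fluctuates on the scale $n^{d/2}$, and its large deviations live on the scale $n^d$. Moderate deviation principles (MDP) describe the scales $a_n$ in between. Gao and Quastel \cite{GQ} proved an MDP for the symmetric simple exclusion process (SSEP) in equilibrium, and Xue \cite{Xue} treated the one-dimensional SSEP out of equilibrium. For nonlinear models one needs the Boltzmann--Gibbs principle, which replaces a local function by a multiple of the density field, with an error that is super-exponentially small at the moderate speed.

We study the superposition of the SSEP with a Glauber dynamics. De Masi, Ferrari and Lebowitz \cite{DFL} obtained its hydrodynamic limit and its Gaussian fluctuations by duality, and large deviations were proved in \cite{JLV}. Jara and Menezes \cite{JM1,JM2} introduced a sharp relative entropy method, which gives non-equilibrium fluctuations for $d\le3$; see \cite{LS} for recent results on gradient models in the same dimensions. With this method, Zhao \cite{Zhao} proved the MDP for the rates \eqref{rates} below under three conditions: the interaction parameter $\lambda$ is small, the initial measure is the product measure whose density $\rho_*$ is the zero of the reaction term, and
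\begin{equation}\label{old}
n^{d-1}\sqrt{g_d(n)}\ll a_n\ll n^d,\qquad\text{where } g_1(n)=n,\quad g_2(n)=\log n,\quad g_d(n)=1\ (d\ge3).
\end{equation}
As far as we know, this is the best available result. It was applied to occupation times in \cite{Zhao2}. The lower restriction in \eqref{old} says that the speed $a_n^2/n^d$ dominates the bound $n^{d-2}g_d(n)$ on the entropy relative to a product measure.

The aim of this paper is to remove all three conditions. Theorem \ref{thm:mdp} gives the MDP for $n^{d/2}\ll a_n\ll n^d$, in all dimensions, for all local flip rates and all smooth initial profiles. There the field is centered at its mean. Theorem \ref{thm:center} shows that the statement of \cite{Zhao}, with the centering $\rho_*$, holds in the whole moderate range if $d\le4$. If $d\ge5$ and $\lambda\neq0$, it holds exactly when $a_n\gg n^{d-2}$.

The proofs use no relative entropy bound. We show instead that the law of the process at time $t$ satisfies Gaussian concentration for all Lipschitz functions, with variance of order $n^d$ (Proposition \ref{prop:conc}). The difficulty is that exchanges occur at total rate of order $n^{d+2}$. We overcome it by a Bochner type inequality (Lemma \ref{lem:bochner}), in which the dissipation of the squared flip gradient controls the exchange gradient. Concentration then reduces the Boltzmann--Gibbs principle to a comparison of finitely many stirring particles with independent walks. The scheme of semigroup interpolation followed by Herbst's argument is classical \cite{BE,Ledoux}; see \cite{CDP} for jump processes and \cite{CCR1,CCR2} for the propagation of concentration bounds in time. For the SSEP without flips, concentration is known from negative dependence \cite{BBL,PP}.

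The MDP for the non-equilibrium stationary state (NESS) was left open in \cite{Zhao}. The central limit theorem for the NESS is proved in \cite{GJMM} for $d\le3$ and small $\lambda$. Theorem \ref{thm:ness} and Remark \ref{rem:clt} give both results for the rates \eqref{rates}, for all $d$ and all admissible $\lambda$. We do not treat the NESS for general rates.

The paper is organized as follows. Section \ref{sec:model} contains the model and the results. We prove the concentration inequality in Section \ref{sec:conc}, the Boltzmann--Gibbs principle in Section \ref{sec:bg}, and the MDP bounds in Section \ref{sec:bounds}. Sections \ref{sec:center} and \ref{sec:ness} deal with the centering and with the NESS.

\subsection{Notation} The letters $x,y,z$ denote sites of $\T_n^d=\Z^d/n\Z^d$. We write $x\sim y$ for nearest neighbors and $\sum_{\{x,y\}}$ for a sum over unordered pairs of nearest neighbors. We put $\Delta_nJ(x)=n^2\sum_{y\sim x}(J(y)-J(x))$. The relation $a_n\ll b_n$ means $a_n/b_n\to0$. For a random variable $X$, let $\overline X=X-\E X$. Constants $C$ may depend on $d$, $T$, the rates, the data $K,\rho_0$ of Assumption \ref{ass:init} and fixed test functions, but never on $n$. Dependence on a small parameter $\delta$ is always indicated.

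\section{Model and results}\label{sec:model}

Let $\Omega_n=\{0,1\}^{\T_n^d}$. The configuration $\eta^x$ is $\eta$ with the value at $x$ flipped, and $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. For $f:\Omega_n\to\R$, set
\[
D_xf(\eta)=f(\eta^x)-f(\eta),\qquad D_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta),\qquad \Lip(f)=\max_x\|D_xf\|_\infty .
\]
Fix a box $B=\{-R,\dots,R\}^d$ and any function $c:\{0,1\}^B\to[0,\infty)$. For $n>4R$ let $c_x(\eta)=c((\eta_{x+y})_{y\in B})$. The process $\eta(t)$ has generator and semigroup
\[
L_n=n^2L_n^{\rm ex}+L_n^{\rm r}=n^2\sum_{\{x,y\}}D_{x,y}+\sum_xc_xD_x,\qquad P_t=e^{tL_n}.
\]
We call $c$ \emph{symmetric} if it is invariant under the reflection $y\mapsto-y$ of $B$. The model of \cite{GJMM,Zhao} has the symmetric rates
\begin{equation}\label{rates}
c_x(\eta)=\Big(a+\frac{\lambda}{2d}\sum_{y\sim x}\eta_y\Big)(1-\eta_x)+b\eta_x,\qquad a,b>0,\quad\lambda>-a.
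\end{equation}

Let $\nu^n_\rho$ be the Bernoulli product measure of density $\rho$, and define
\[
\zeta_x=c_x(1-2\eta_x),\qquad F(\rho)=E_{\nu^n_\rho}[\zeta_x],\qquad G(\rho)=E_{\nu^n_\rho}[c_x],\qquad\chi(\rho)=\rho(1-\rho).
\]
For the rates \eqref{rates}, $F(\rho)=(a+\lambda\rho)(1-\rho)-b\rho$ has a unique zero $\rho_*$ in $[0,1]$, and $0<\rho_*<1$, $F'(\rho_*)<0$.

Fix $T>0$. Let $\P$ and $\E$ refer to the process with initial measure $\nu^n$. For $\phi\in\mathcal D=C^\infty(\T^d)$, put $Y_\phi(\eta)=\sum_x\phi(x/n)\eta_x$. The rescaled density fluctuation field is
\[
\<\mu^n_t,\phi\>=\frac1{a_n}\,\overline{Y_\phi(\eta(t))}.
\]
We abbreviate $\theta_n=a_n/n^d$ and $\beta_n=a_n^2/n^d=n^d\theta_n^2$.

\begin{assumption}\label{ass:a}
$n^{d/2}\ll a_n\ll n^d$.
\end{assumption}

\begin{assumption}\label{ass:init}
There are a constant $K$, a smooth function $\rho_0:\T^d\to[0,1]$ and a quadratic form $q$ on $\mathcal D$ such that
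\begin{enumerate}[(i)]
\item $\log E_{\nu^n}[e^f]\le E_{\nu^n}[f]+Kn^d\Lip(f)^2$ for all $n$ and all $f:\Omega_n\to\R$;
\item $n^{-d}E_{\nu^n}[Y_\phi]\to\int\rho_0\phi$ for all $\phi\in\mathcal D$;
\item $\beta_n^{-1}\log\E\exp\{\beta_n\<\mu^n_0,\phi\>\}\to q(\phi)/2$ for all $\phi\in\mathcal D$.
\end{enumerate}
\end{assumption}

\begin{remark}
The product measure $\nu^n_{\rho_0(\cdot)}$ with marginals $\rho_0(x/n)$ satisfies Assumption \ref{ass:init} with $q(\phi)=\int\chi(\rho_0)\phi^2$. Indeed, (i) is the bounded differences inequality and (iii) is a Taylor expansion. Deterministic configurations obeying (ii) satisfy it with $q=0$.
\end{remark}

Since $F(0)\ge0\ge F(1)$, the hydrodynamic equation
\[
\partial_t\rho=\Delta\rho+F(\rho),\qquad\rho(0,\cdot)=\rho_0,
\]
has a unique smooth solution $\rho_t=\rho(t,\cdot)$, with values in $[0,1]$. Let $\mathcal A_t=\Delta+F'(\rho_t)$.

We now define the rate function. Let $C^{1,\infty}$ be the set of functions on $[0,T]\times\T^d$ that are $C^1$ in time and smooth in space. For $H\in C^{1,\infty}$ and a c\`adl\`ag path $\mu$ of distributions, set
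\begin{align*}
\ell_T(\mu,H)&=\<\mu_T,H_T\>-\<\mu_0,H_0\>-\int_0^T\<\mu_s,(\partial_s+\mathcal A_s)H_s\>\,ds,\\
[H,H]&=\int_0^T\!\!\int_{\T^d}\Big\{\chi(\rho_s)|\nabla H_s|^2+\frac{G(\rho_s)}2H_s^2\Big\}\,du\,ds .
\end{align*}
Then $\mathcal Q_T(\mu)=\mathcal Q_0(\mu_0)+\mathcal Q_{\rm dyn}(\mu)$, where
\[
\mathcal Q_0(\mu_0)=\sup_{\phi\in\mathcal D}\Big\{\<\mu_0,\phi\>-\frac{q(\phi)}2\Big\},\qquad
\mathcal Q_{\rm dyn}(\mu)=\sup_{H\in C^{1,\infty}}\big\{\ell_T(\mu,H)-[H,H]\big\}.
\]

Let $(\mathbf e_k)_{k\in\Z^d}$ be the real trigonometric orthonormal basis of $L^2(\T^d)$, with $-\Delta\mathbf e_k=4\pi^2|k|^2\mathbf e_k$. Let $r=d+3$, and let $\mathcal H_{-r}$ be the Sobolev space with norm $\|\mu\|_{-r}^2=\sum_k(1+|k|)^{-2r}\<\mu,\mathbf e_k\>^2$. We equip $D([0,T],\mathcal H_{-r})$ with the norm $\|\mu\|=\sup_t\|\mu_t\|_{-r}$. This topology is finer than the uniform weak topology of \cite{Zhao}. If an event below is not measurable, we use outer probability in upper bounds and inner probability in lower bounds.

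Our main result is the following.

\begin{theorem}\label{thm:mdp}
Let $d\ge1$ and let $c$ be arbitrary. Under Assumptions \ref{ass:a} and \ref{ass:init}, the sequence $\mu^n$ satisfies the MDP with speed $a_n^2/n^d$ and rate function $\mathcal Q_T$. That is, $\mathcal Q_T$ has compact level sets, and for every closed set $\mathcal C$ and every open set $\mathcal O$ in $D([0,T],\mathcal H_{-r})$,
\[
\limsup_{n\to\infty}\frac{n^d}{a_n^2}\log\P(\mu^n\in\mathcal C)\le-\inf_{\mathcal C}\mathcal Q_T,\qquad
\liminf_{n\to\infty}\frac{n^d}{a_n^2}\log\P(\mu^n\in\mathcal O)\ge-\inf_{\mathcal O}\mathcal Q_T .
\]
\end{theorem}

Next, we center the field at the hydrodynamic profile:
\[
\<\hat\mu^n_t,\phi\>=\frac1{a_n}\sum_x\big(\eta_x(t)-\rho(t,\tfrac xn)\big)\phi(\tfrac xn).
\]

\begin{theorem}\label{thm:center}
Let Assumption \ref{ass:a} hold, and let $\nu^n=\nu^n_{\rho_0(\cdot)}$ with $\rho_0$ smooth.
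\begin{enumerate}[(a)]
\item If $c$ is symmetric, then
\begin{equation}\label{bias}
\sup_{t\le T}\sum_x\big|\E\eta_x(t)-\rho(t,\tfrac xn)\big|\le Cn^{d-2}g_d(n).
\end{equation}
Consequently, $\hat\mu^n$ satisfies the MDP of Theorem \ref{thm:mdp} whenever $a_n\gg n^{d-2}$. This condition is automatic for $d\le4$.
\item Take the rates \eqref{rates} with $\lambda\ne0$, $\rho_0\equiv\rho_*$ and $d\ge3$. There are $t_0\in(0,T]$ and $\varepsilon_0>0$ such that $\E\eta_x(t_0)\le\rho_*-\varepsilon_0n^{-2}$ for large $n$. Consequently, the MDP of Theorem \ref{thm:mdp} fails for $\hat\mu^n$ unless $a_n\gg n^{d-2}$.
\end{enumerate}
\end{theorem}

Part (b) shows that the bound $\E\eta_x(t)-\rho_*=O(n^{-d})$, which is stated in \cite[Section 4]{Zhao2} and applied there for $d=2$, cannot hold for $d\ge3$.

For the rates \eqref{rates} the process is irreducible. We denote its invariant measure by $\nu^n_{\rm ss}$.

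\begin{theorem}\label{thm:ness}
Take the rates \eqref{rates} with any $a,b>0$, $\lambda>-a$ and $d\ge1$, and let Assumption \ref{ass:a} hold. Then $\nu^n_{\rm ss}$ satisfies Assumption \ref{ass:init} with $\rho_0\equiv\rho_*$ and
\begin{equation}\label{qss}
q(\phi)=\sum_{k\in\Z^d}\frac{8\pi^2|k|^2\chi(\rho_*)+G(\rho_*)}{8\pi^2|k|^2-2F'(\rho_*)}\,\<\phi,\mathbf e_k\>^2 .
\end{equation}
Hence Theorem \ref{thm:mdp} applies to the stationary process, and under $\nu^n_{\rm ss}$ the field $\mu^n_0$ satisfies the MDP with rate function $\mathcal Q_0$. Moreover, $|E_{\nu^n_{\rm ss}}[\eta_x]-\rho_*|\le Cn^{-2}g_d(n)$, so the same holds for $\hat\mu^n$ if $a_n\gg n^{d-2}$.
\end{theorem}

\begin{remark}\label{rem:clt}
Sections \ref{sec:conc}, \ref{sec:bg}, \ref{sec:ness} and Subsection \ref{sub:mart} use only that $\theta_n\to0$ and $\beta_n\ge1$. For $a_n=n^{d/2}$, formula \eqref{laplace} therefore shows that the finite-dimensional distributions of $\mu^n$ have a Gaussian limit in every dimension. Under the NESS, the limiting variance of $\<\mu_0^n,\phi\>$ is \eqref{qss}.
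\end{remark}

\section{A concentration inequality}\label{sec:conc}

In this section we prove the following estimate. Subsection \ref{sub:lip} bounds the Lipschitz constant of $\log P_te^f$, and Subsection \ref{sub:boch} contains the Bochner type inequality and concludes the proof.

\begin{proposition}\label{prop:conc}
There is a constant $C$, depending only on $T$, $|B|$ and $\|c\|_\infty$, such that for all $n$, all $t\le T$ and all $f:\Omega_n\to\R$,
\begin{equation}\label{conc}
\log P_te^f\le P_tf+Cn^d\Lip(f)^2 .
\end{equation}
Under Assumption \ref{ass:init}(i), we also have, with a constant depending on $K$ as well,
\begin{equation}\label{conc2}
\log\E\exp\big\{\overline{f(\eta(t))}\big\}\le Cn^d\Lip(f)^2 .
\end{equation}
\end{proposition}

\subsection{A Lipschitz estimate}\label{sub:lip} Let $\gamma=2|B|\,\|c\|_\infty$.

\begin{lemma}\label{lem:lip}
If $\Lip(f)\le e^{-\gamma T}$, then $\Lip(\log P_te^f)\le e^{\gamma t}\Lip(f)$ for $t\le T$. Moreover, $\Lip(P_tf)\le e^{\gamma t}\Lip(f)$ for all $f$ and all $t\ge0$.
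\end{lemma}

\begin{proof}
The function $w_t=\log P_te^f$ solves
\[
\partial_tw=n^2\sum_{\{y,z\}}(e^{D_{y,z}w}-1)+\sum_zc_z(e^{D_zw}-1).
\]
Let $\omega(t)=\Lip(w_t)=\max_{x,\eta}\{w_t(\eta^x)-w_t(\eta)\}$. This is a maximum of finitely many smooth functions. It is thus locally Lipschitz, and for almost every $t$ its derivative is that of any maximizing term.

Let $(x,\eta)$ be a maximizer. If we apply the same exchange or the same flip to $\eta^x$ and $\eta$, the results still differ at exactly one site. By maximality, $D_{y,z}w(\eta^x)\le D_{y,z}w(\eta)$ and $D_zw(\eta^x)\le D_zw(\eta)$ for all $y,z$. Therefore
\[
\omega'\le\sum_z\big(c_z(\eta^x)-c_z(\eta)\big)\big(e^{D_zw(\eta^x)}-1\big)\le|B|\,\|c\|_\infty(e^\omega-1).
\]
The right side is at most $\gamma\omega$ as long as $\omega\le1$, which proves the first claim. For the second, apply the first to $\varepsilon f$, divide by $\varepsilon$ and let $\varepsilon\to0$.
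\end{proof}

\subsection{A Bochner type inequality}\label{sub:boch} For $\psi:\Omega_n\to(0,\infty)$, define the functions
\[
u_x[\psi]=\frac{D_x\psi}{\psi},\qquad\mathcal G[\psi]=\psi\sum_xu_x[\psi]^2 .
\]

\begin{lemma}\label{lem:bochner}
Let $t\le T$, $\omega=e^{\gamma T}\Lip(f)\le1$, and $\psi_s=P_{t-s}e^f$ for $s\le t$. Then
\[
(\partial_s+L_n)\,\mathcal G[\psi_s]\ge e^{-2}n^2\sum_{\{x,y\}}\frac{(D_{x,y}\psi_s)^2}{\psi_s}-Cn^d\omega^2\psi_s .
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_s$ and $u_x=u_x[\psi]$. By Lemma \ref{lem:lip}, a single flip changes $\psi$ by a factor in $[e^{-\omega},e^\omega]$. In particular $|u_x|\le2\omega$.

The derivative of $\mathcal G$ at $\psi$ in the direction $\varphi$ is $\mathcal G'\varphi=\sum_x(2u_xD_x\varphi-u_x^2\varphi)$. Thus $\mathcal G'\psi=\mathcal G[\psi]$, and for positive $\tilde\psi$ we have $\mathcal G'\tilde\psi=\tilde\psi\sum_x(2u_xu_x[\tilde\psi]-u_x^2)$. Let $\sigma$ be a flip or an exchange. Flips commute with each other, and conjugation by an exchange permutes the flips. Hence $\mathcal G[\psi]\circ\sigma=\mathcal G[\psi\circ\sigma]$, and
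\[
\mathcal B_\sigma:=\mathcal G[\psi]\circ\sigma-\mathcal G[\psi]-\mathcal G'(\psi\circ\sigma-\psi)=(\psi\circ\sigma)\sum_x\big(u_x[\psi\circ\sigma]-u_x\big)^2\ge0 .
\]
Now use $\partial_s\mathcal G[\psi_s]=-\mathcal G'(L_n\psi)$ and the product rule $D_x(c_z\varphi)(\eta)=c_z(\eta)D_x\varphi(\eta)+D_xc_z(\eta)\varphi(\eta^x)$. This gives
\begin{equation}\label{boch}
(\partial_s+L_n)\mathcal G[\psi_s](\eta)=n^2\sum_{\{x,y\}}\mathcal B_{x,y}(\eta)+\sum_zc_z(\eta)\mathcal B_z(\eta)-2\sum_{x,z}u_x(\eta)\,D_xc_z(\eta)\,D_z\psi(\eta^x).
\end{equation}
The last sum has at most $|B|n^d$ nonzero terms, each bounded by $C\omega^2\psi(\eta)$.

It remains to bound $\mathcal B_{x,y}$ from below. If $\eta_x=\eta_y$, then $D_{x,y}\psi(\eta)=0$ and there is nothing to prove. Otherwise $\eta^x$ takes the same value at $x$ and $y$, so it is fixed by the exchange. Keeping only the term of index $x$ in $\mathcal B_{x,y}$, we get
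\[
\mathcal B_{x,y}(\eta)\ge\psi(\eta^{x,y})\Big(\frac{\psi(\eta^x)}{\psi(\eta^{x,y})}-\frac{\psi(\eta^x)}{\psi(\eta)}\Big)^2
=\frac{\psi(\eta^x)^2}{\psi(\eta)\psi(\eta^{x,y})}\cdot\frac{(D_{x,y}\psi(\eta))^2}{\psi(\eta)} .
\]
The first factor is at least $e^{-2}$, because $\eta^x$ is one flip away from both $\eta$ and $\eta^{x,y}$. Inserting this in \eqref{boch} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
If $\Lip(f)>e^{-\gamma T}$, then \eqref{conc} is trivial, since $\max f-\min f\le n^d\Lip(f)\le e^{\gamma T}n^d\Lip(f)^2$. Otherwise take $\psi_s$ and $\omega$ as in Lemma \ref{lem:bochner}. We have $(\partial_s+L_n)\psi_s=0$, and $v'\log(v'/v)-v'+v\le(v'-v)^2/v$ for $v,v'>0$. Hence
\[
(\partial_s+L_n)(\psi_s\log\psi_s)\le n^2\sum_{\{x,y\}}\frac{(D_{x,y}\psi_s)^2}{\psi_s}+\|c\|_\infty\,\mathcal G[\psi_s].
\]
Since $\mathcal G[\psi_s]\le4n^d\omega^2\psi_s$, Lemma \ref{lem:bochner} yields
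\[
(\partial_s+L_n)\big(\psi_s\log\psi_s-e^2\mathcal G[\psi_s]\big)\le Cn^d\omega^2\psi_s .
\]
Apply $P_s$ and integrate over $s\in[0,t]$. As $P_s\psi_s=P_te^f$ and $\mathcal G\geq 0$,
\[
P_t(fe^f)-P_te^f\log P_te^f\le e^2P_t\mathcal G[e^f]+Cn^d\omega^2P_te^f\le Cn^d\Lip(f)^2P_te^f .
\]
Applied to $\alpha f$ with $0<\alpha\le1$, this reads $\frac{d}{d\alpha}(\alpha^{-1}\log P_te^{\alpha f})\le Cn^d\Lip(f)^2$. Integration in $\alpha$ gives \eqref{conc}. Finally, \eqref{conc2} follows from \eqref{conc} and Assumption \ref{ass:init}(i) applied to $P_tf$, by Lemma \ref{lem:lip}.
\end{proof}

\section{The Boltzmann--Gibbs principle}\label{sec:bg}

In Subsection \ref{sub:stir} we show that the semigroup, run for a short time, turns a local function into a function of the averaged density, up to an error with small Lipschitz constant. We deduce local equilibrium in Subsection \ref{sub:loc} and the super-exponential estimate in Subsection \ref{sub:super}. Only parts (i) and (ii) of Assumption \ref{ass:init} are used.

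\subsection{A replacement lemma}\label{sub:stir} Let $p_t(x,y)$ be the transition kernel of the random walk with generator $\Delta_n$. We use the standard bounds
\begin{equation}\label{rw}
p_t(x,y)\le C\big((1+n^2t)^{-d/2}+n^{-d}\big),\qquad\sum_y|p_t(x,y)-p_t(x',y)|\le C(1+n^2t)^{-1/2}\quad(x\sim x').
\end{equation}
The first one implies $\int_0^T\max_yp_t(0,y)\,dt\le Cn^{-2}g_d(n)$. We also use the local limit theorem: $n^dp_t(x,y)$ differs by $o(1)$ from the heat kernel of $\T^d$ at $(x/n,y/n)$, uniformly in $x,y$ and in $t\ge t_0>0$.

In the stirring process, the labels at the two ends of each bond are exchanged at rate $n^2$. Let $X^x_t$ be the position of the label started at $x$, and let $S_t=\exp(tn^2L_n^{\rm ex})$. For distinct sites $x_1,\dots,x_k$, self-duality states that $S_t\prod_i\eta_{x_i}=E\prod_i\eta_{X_t^{x_i}}$. The next lemma is of a well-known type, see \cite[Chapter VIII]{Liggett} and \cite{Andjel}. We include the proof on the torus.

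\begin{lemma}\label{lem:stir}
For $x\ne x'$ and $z\neq0$,
\begin{equation}\label{two}
P(X^{x'}_t-X^x_t=z)\le4\max_yp_t(0,y).
\end{equation}
For fixed $\delta>0$ and fixed distinct $z_1,\dots,z_k\in\Z^d$,
\begin{equation}\label{tv}
\lim_{n\to\infty}\sum_{y_1,\dots,y_k}\Big|P(X_\delta^{z_i}=y_i\text{ for all }i)-\prod_ip_\delta(0,y_i)\Big|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the generator of $k$ stirring labels $\mathbf X_t$. Let $\mathcal L^0$ and $S^0_t$ be the generator and semigroup of $k$ independent walks. For $\varphi:(\T_n^d)^k\to\R$,
\begin{equation}\label{ibp}
E\varphi(\mathbf X_t)-S_t^0\varphi(\mathbf X_0)=\int_0^tE\big[(\mathcal L-\mathcal L^0)S^0_{t-s}\varphi(\mathbf X_s)\big]\,ds .
\end{equation}
At a point with distinct coordinates, displaying only the arguments $i$ and $j$, we have
\[
(\mathcal L-\mathcal L^0)\varphi=n^2\sum_{i<j:\ y_i\sim y_j}\big\{\varphi(y_i,y_j)+\varphi(y_j,y_i)-\varphi(y_i,y_i)-\varphi(y_j,y_j)\big\}.
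\]

Take $k=2$ and $\varphi=\mathbf 1_A\otimes\mathbf 1_A$. Then $S^0_{t-s}\varphi$ has the form $v\otimes v$, for which the brace is $-(v(y_1)-v(y_2))^2\le0$. So $P(X_t^x,X_t^{x'}\in A)\le p_t(x,A)p_t(x',A)$. Summing over $A=\{y,y+z\}$, $y\in\T_n^d$, gives \eqref{two}.

Now let $\|\varphi\|_\infty\le1$. By the product form of $S^0$, the brace for $S^0_{\delta-s}\varphi$ is at most $(\sum_y|p_{\delta-s}(y_i,y)-p_{\delta-s}(y_j,y)|)^2$ in absolute value. By \eqref{rw} and \eqref{two}, the absolute value of \eqref{ibp} at $t=\delta$ is at most
\[
Ck^2\int_0^\delta\frac{n^2}{1+n^2(\delta-s)}\Big(\frac1{\sqrt{1+n^2s}}+\frac1n\Big)ds\le C(k,\delta)\frac{\log n}n .
\]
By \eqref{rw}, moving the starting points of the independent walks from $z_i$ to $0$ costs $O(1/n)$ in total variation. This proves \eqref{tv}.
\end{proof}

For a local function $\xi$, let $\xi_x$ be its translate by $x$, and let $\tilde\xi(\rho)=E_{\nu^n_\rho}[\xi]$. Define the averaged density
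\[
\pi^\delta_x(\eta)=\sum_yp_\delta(x,y)\eta_y .
\]

\begin{lemma}\label{lem:repl}
Let $\xi$ be a local function and $R_x=P_\delta\xi_x-\tilde\xi(\pi^\delta_x)$. There is a constant $C$ such that for all $\delta\in(0,T]$, all $n\ge n_0(\delta)$ and all $J:\T_n^d\to[-1,1]$,
\[
\max_x\|R_x\|_\infty\le C\delta,\qquad\Lip\Big(\sum_xJ(x)R_x\Big)\le C\delta .
\]
\end{lemma}

\begin{proof}
By linearity we may take $\xi=\prod_{i=1}^k\eta_{z_i}$ with distinct $z_i$, so that $\tilde\xi(\rho)=\rho^k$. Let $\kappa(\mathbf y)$ be the difference inside the absolute value in \eqref{tv}. By self-duality and translation invariance,
\[
S_\delta\xi_x-(\pi_x^\delta)^k=\sum_{\mathbf y}\kappa(\mathbf y)\prod_i\eta_{x+y_i}.
\]
This is bounded by $\sum|\kappa|$, and its sum against $J$ has Lipschitz constant at most $k\sum|\kappa|$. Both bounds tend to zero by \eqref{tv}.

Next, $P_\delta-S_\delta=\int_0^\delta P_{\delta-s}L_n^{\rm r}S_s\,ds$. The function $S_s\xi_x$ is an average, over the permutation $\sigma:y\mapsto X^y_s$, of the monomials $\xi_x^\sigma=\prod_i\eta_{\sigma(x+z_i)}$. We have
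\[
L_n^{\rm r}\xi^\sigma_x=\sum_{i=1}^kc_{\sigma(x+z_i)}D_{\sigma(x+z_i)}\xi_x^\sigma .
\]
Each term is bounded by $\|c\|_\infty$. As $(x,i)$ varies, a given site influences at most $k^2+k|B|$ of these terms, whatever $\sigma$ is. Thus $\|L_n^{\rm r}S_s\xi_x\|_\infty\le C$ and $\Lip(L_n^{\rm r}S_s\sum_xJ(x)\xi_x)\le C$. We conclude by Lemma \ref{lem:lip}.
\end{proof}

\subsection{Local equilibrium}\label{sub:loc} The mean $m_t(x)=\E\eta_x(t)$ solves $\partial_tm_t(x)=\Delta_nm_t(x)+\E\zeta_x(\eta(t))$. Hence $|\E\pi_x^\delta(\eta(t-\delta))-m_t(x)|\le\|c\|_\infty\delta$. Since $\Lip(\pi^\delta_x)\le C(\delta)n^{-d}$, inequality \eqref{conc2} gives $c_\delta>0$ such that
\begin{equation}\label{lln}
\P\Big(\max_x\big|\pi_x^\delta(\eta(t-\delta))-m_t(x)\big|>(\|c\|_\infty+1)\delta\Big)\le2n^de^{-c_\delta n^d},\qquad\delta\le t\le T.
\end{equation}

\begin{lemma}\label{lem:loc}
For every local function $\xi$ and every $t_0>0$, we have $\E\xi_x(\eta(t))-\tilde\xi(\rho(t,x/n))\to0$, uniformly in $x$ and in $t\in[t_0,T]$.
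\end{lemma}

\begin{proof}
By the Markov property, Lemma \ref{lem:repl} and \eqref{lln}, $|\E\xi_x(\eta(t))-\tilde\xi(m_t(x))|\le C\delta$ for $t\ge\delta$ and large $n$. As $\delta$ is arbitrary, this difference tends to zero uniformly for $t\ge t_0$. It remains to treat $\epsilon_n(t)=\max_x|m_t(x)-\rho(t,x/n)|$. Duhamel's formula gives $\epsilon_n(t)\le\alpha_n(t)+C\int_0^t\epsilon_n(s)\,ds$, where
\[
\alpha_n(t)=\big\|p_t\big(m_0-\rho_0(\tfrac\cdot n)\big)\big\|_\infty+\int_0^T\max_x\big|\E\zeta_x(\eta(s))-F(m_s(x))\big|\,ds+Cn^{-2}.
\]
The functions $\alpha_n$ are uniformly bounded. They tend to zero uniformly on every $[t_0,T]$, by the local limit theorem, Assumption \ref{ass:init}(ii) and the first step applied to $\zeta_0$. Gr\"onwall's inequality concludes the proof.
\end{proof}

\subsection{A super-exponential estimate}\label{sub:super} For a sequence of random variables $Z_n$, let $\tn{Z_n}$ be the infimum of those $\sigma\ge0$ for which
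\[
\limsup_{n\to\infty}\beta_n^{-1}\log\E e^{AZ_n}\le\sigma^2A^2\quad\text{for all }A\in\R .
\]
By H\"older's inequality, $\tn{\cdot}$ satisfies the triangle inequality. We call $Z_n$ \emph{negligible} if $\tn{Z_n}=0$. For functions $W_s=W^n_s$ on $\Omega_n$ and an interval $I\subset[0,T]$, Jensen's inequality in time and \eqref{conc2} give
\begin{equation}\label{jensen}
\tn{\theta_n\textstyle\int_I\overline{W_s(\eta(s))}\,ds}\le C|I|\limsup_{n\to\infty}\sup_s\Lip(W_s).
\end{equation}

\begin{proposition}[Boltzmann--Gibbs principle]\label{prop:bg}
Let $h$ be a bounded Borel function on $[0,T]\times\T^d$, and let
\[
V_s=\sum_xh_s(\tfrac xn)\big\{\zeta_x-F'(\rho_s(\tfrac xn))\,\eta_x\big\}.
\]
Then $\theta_n\int_0^T\overline{V_s(\eta(s))}\,ds$ is negligible.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,T)$. We have $\Lip(V_s)\le C$, so by \eqref{jensen} the integral over $[0,\delta]$ has seminorm at most $C\delta$. For $s\ge\delta$, put $\Phi_{s,x}(v)=F(v)-F'(\rho_s(x/n))v$. Let $\hat\pi_{s,x}$ be the point nearest to $\pi^\delta_x$ in the interval
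\[
I_{s,x}=\big\{v\in[0,1]:|v-\rho_s(\tfrac xn)|\le(\|c\|_\infty+2)\delta\big\}.
\]
Define
\[
\tilde V_s=\sum_xh_s(\tfrac xn)\Phi_{s,x}(\pi_x^\delta),\qquad\hat V_s=\sum_xh_s(\tfrac xn)\Phi_{s,x}(\hat\pi_{s,x}),\qquad\Xi_s=V_s(\eta(s))-P_\delta V_s(\eta(s-\delta)).
\]
Since $\E\Xi_s=0$,
\begin{equation}\label{split}
\overline{V_s(\eta(s))}=\Xi_s+\overline{(P_\delta V_s-\tilde V_s)(\eta(s-\delta))}+\overline{\hat V_s(\eta(s-\delta))}+\overline{(\tilde V_s-\hat V_s)(\eta(s-\delta))}.
\end{equation}
Let $Z^1_n,\dots,Z^4_n$ be $\theta_n$ times the integrals of these four terms over $[\delta,T]$.

For the first term, write
\[
Z_n^1=\frac1\delta\int_0^\delta\Big(\theta_n\delta\sum_{j\ge1:\ s+j\delta\le T}\Xi_{s+j\delta}\Big)ds .
\]
By the Markov property and \eqref{conc}, the conditional expectation of $e^{A\theta_n\delta\,\Xi_s}$ given the past up to time $s-\delta$ is at most $e^{CA^2\delta^2\beta_n}$. The sum has at most $T/\delta$ terms. Successive conditioning and Jensen's inequality give $\E e^{AZ^1_n}\le e^{CA^2\delta\beta_n}$. Thus $\tn{Z_n^1}\le C\sqrt\delta$.

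Lemma \ref{lem:repl}, applied to $\zeta_0$ and to $\eta_0$, and \eqref{jensen} give $\tn{Z^2_n}\le C\delta$.

On $I_{s,x}$ we have $|\Phi_{s,x}'|\le C\delta$. Flipping $\eta_z$ changes $\hat\pi_{s,x}$ by at most $p_\delta(x,z)$, and $\sum_xp_\delta(x,z)=1$. So $\Lip(\hat V_s)\le C\delta$ and $\tn{Z^3_n}\le C\delta$.

Finally, let $\epsilon_n=2n^de^{-c_\delta n^d}$. By \eqref{lln} and Lemma \ref{lem:loc}, for large $n$ and all $s\in[\delta,T]$, the variable $(\tilde V_s-\hat V_s)(\eta(s-\delta))$ vanishes outside an event of probability at most $\epsilon_n$. It is always bounded by $Cn^d$. By Jensen's inequality in time,
\[
\E e^{AZ_n^4}\le e^{C|A|a_n\epsilon_n}\big(1+\epsilon_ne^{C|A|a_n}\big),
\]
which tends to $1$ because $a_n\ll n^d$. Hence $Z_n^4$ is negligible. The total seminorm is at most $C(\sqrt\delta+\delta)$, and we let $\delta\to0$.
\end{proof}

\section{The upper and lower bounds}\label{sec:bounds}

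In Subsection \ref{sub:mart} we compute the limiting Laplace transform of the field by means of an exponential martingale. Subsection \ref{sub:tight} proves exponential tightness in the form of a finite-dimensional approximation. The rate function is identified in Subsection \ref{sub:rate}, and Theorem \ref{thm:mdp} is proved in Subsection \ref{sub:end}.

\subsection{An exponential martingale}\label{sub:mart} For $t\le T$ and $\varphi\in\mathcal D$, let $h^{t,\varphi}$ be the smooth solution of
\[
(\partial_s+\mathcal A_s)h_s=0\quad(0\le s\le t),\qquad h_t=\varphi,
\]
extended by zero to $s>t$. Fix finitely many pairs $(t_j,\varphi_j)$ and put
\[
h=\sum_jh^{t_j,\varphi_j},\qquad X_n=\beta_n\sum_j\<\mu^n_{t_j},\varphi_j\>.
\]
Let $\Lambda^+(\phi)$ and $\Lambda^-(\phi)$ be the upper and lower limits of $\beta_n^{-1}\log\E\exp\{\beta_n\<\mu^n_0,\phi\>\}$.

\begin{proposition}\label{prop:laplace}
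Under Assumption \ref{ass:init}(i) and (ii), for every $p>1$,
\[
p\Lambda^-(h_0/p)+\frac{[h,h]}p\le\liminf_{n\to\infty}\frac{\log\E e^{X_n}}{\beta_n}\le\limsup_{n\to\infty}\frac{\log\E e^{X_n}}{\beta_n}\le\frac{\Lambda^+(ph_0)}p+p[h,h].
\]
In particular, if (iii) also holds, then
\begin{equation}\label{laplace}
\lim_{n\to\infty}\beta_n^{-1}\log\E e^{X_n}=\tfrac12q(h_0)+[h,h].
\end{equation}
\end{proposition}

\begin{proof}
Let $M_t(h)$ be the compensated sum of the jumps $Y_{h_s}(\eta(s))-Y_{h_s}(\eta(s-))$ up to time $t$. We have $L_nY_\phi=Y_{\Delta_n\phi}+\sum_x\phi(x/n)\zeta_x$. Dynkin's formula for each $h^{t_j,\varphi_j}$ on $[0,t_j]$, after subtracting expectations, gives
\[
X_n=\beta_n\<\mu_0^n,h_0\>+\theta_nM_T(h)+\theta_n\int_0^T\Big\{\overline{V_s(\eta(s))}+\overline{Y_{(\Delta_n-\Delta)h_s}(\eta(s))}\Big\}ds .
\]
The last term is negligible by Proposition \ref{prop:bg} and \eqref{jensen}.

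Let $\Psi(v)=e^v-1-v$. The process
\begin{equation}\label{expmart}
\begin{aligned}
\mathcal M_t(h)&=\exp\Big\{\theta_nM_t(h)-\int_0^t\mathcal E_s(\eta(s))\,ds\Big\},\\
\mathcal E_s&=n^2\sum_{\{x,y\}}\Psi(\theta_nD_{x,y}Y_{h_s})+\sum_xc_x\Psi(\theta_nD_xY_{h_s}),
\end{aligned}
\end{equation}
is a martingale with $\mathcal M_0(h)=1$. By Taylor's formula, $\mathcal E_s=\frac12\theta_n^2\Gamma_s+O(\theta_n\beta_n)$, where
\[
\Gamma_s=\sum_{\{x,y\}}(\eta_x-\eta_y)^2n^2\big(h_s(\tfrac xn)-h_s(\tfrac yn)\big)^2+\sum_xc_xh_s(\tfrac xn)^2 .
\]
Lemma \ref{lem:loc} shows that $n^{-d}\int_0^T\E\Gamma_s(\eta(s))\,ds\to2[h,h]$. Moreover, $\theta_n^2\int_0^T\overline{\Gamma_s(\eta(s))}\,ds$ is negligible by \eqref{jensen}, since $\Lip(\theta_n\Gamma_s)\to0$.

The same argument applies to $\alpha h$ for every $\alpha>0$. Therefore $\alpha X_n=W_n^\alpha+Z_n^\alpha$, where $Z_n^\alpha$ is negligible and
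\[
W_n^\alpha=\beta_n\<\mu_0^n,\alpha h_0\>+\log\mathcal M_T(\alpha h)+\alpha^2\beta_n[h,h].
\]
By the martingale property, $\E e^{W_n^\alpha}=e^{\alpha^2\beta_n[h,h]}\,\E e^{\beta_n\<\mu_0^n,\alpha h_0\>}$. With $p'=p/(p-1)$, H\"older's inequality gives
\[
\E e^{X_n}\le\big(\E e^{W^p_n}\big)^{1/p}\big(\E e^{p'Z_n^p/p}\big)^{1/p'},\qquad
\E e^{W_n^{1/p}}\le\big(\E e^{X_n}\big)^{1/p}\big(\E e^{-p'Z_n^{1/p}}\big)^{1/p'}.
\]
These are the two claimed bounds. Letting $p\downarrow1$ gives \eqref{laplace}.
\end{proof}

\subsection{Exponential tightness}\label{sub:tight} From now on in this section, Assumptions \ref{ass:a} and \ref{ass:init} hold. Let $t_j=jT/N$. For a path $\mu$, define $\Pi_N\mu$ by
\[
(\Pi_N\mu)_t=\sum_{|k|\le N}\<\mu_{t_j},\mathbf e_k\>\mathbf e_k,\qquad t\in[t_j,t_{j+1})\cap[0,T].
\]

\begin{lemma}\label{lem:tight}
There is a constant $C$ such that for all $A>0$, all $n\geq n_0(A)$, all $s<t\le T$ and all $\varphi$ with $\|\varphi\|_{C^2}\le1$,
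\begin{equation}\label{incr}
\E\exp\Big\{A\beta_n\sup_{s\le v\le t}|\<\mu^n_v-\mu^n_s,\varphi\>|\Big\}\le Ce^{CA^2(t-s)\beta_n},\qquad
\E\exp\Big\{A\beta_n\sup_{v\le T}|\<\mu^n_v,\varphi\>|\Big\}\le Ce^{CA^2\beta_n}.
\end{equation}
Moreover, for all $\varepsilon>0$ and $N\ge1$,
\begin{equation}\label{approx}
\limsup_{n\to\infty}\beta_n^{-1}\log\P\big(\|\mu^n-\Pi_N\mu^n\|>\varepsilon\big)\le-\varepsilon^2N/C .
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
\beta_n\<\mu^n_v-\mu^n_s,\varphi\>=\theta_n\big(M_v(\varphi)-M_s(\varphi)\big)+\theta_n\int_s^v\overline{L_nY_\varphi(\eta(u))}\,du .
\]
For $h=\pm2A\varphi$ and $A\theta_n\le1$, the function $\mathcal E$ in \eqref{expmart} is at most $CA^2\beta_n$. Doob's $L^2$ inequality for the submartingales $\exp\{\pm A\theta_n(M_v-M_s)\}$ then gives
\[
\E\exp\Big\{2A\theta_n\sup_{s\le v\le t}|M_v(\varphi)-M_s(\varphi)|\Big\}\le8e^{CA^2(t-s)\beta_n}.
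\]
Since $\Lip(L_nY_\varphi)\le C$, Jensen's inequality and \eqref{conc2} give
\[
\E\exp\Big\{2A\theta_n\int_s^t\big|\overline{L_nY_\varphi(\eta(u))}\big|\,du\Big\}\le2e^{CA^2(t-s)^2\beta_n}.
\]
The Cauchy--Schwarz inequality proves the first bound in \eqref{incr}. The second follows from the first and Assumption \ref{ass:init}(i).

Let $\varphi_k=\mathbf e_k/\|\mathbf e_k\|_{C^2}$ and $w_k=(1+|k|)^{-r}\|\mathbf e_k\|_{C^2}$. Then $\sum_kw_k<\infty$ and $\sum_{|k|>N}w_k\le C/N$. For every path $\mu$,
\begin{equation}\label{modes}
\|\mu-\Pi_N\mu\|\le\max_{j<N}\sum_kw_k\sup_{t_j\le t\le t_{j+1}}|\<\mu_t-\mu_{t_j},\varphi_k\>|+\sum_{|k|>N}w_k\sup_{t\le T}|\<\mu_t,\varphi_k\>| .
\end{equation}
Separate the two terms by the Cauchy--Schwarz inequality, and use Jensen's inequality with weights proportional to $w_k$. By \eqref{incr}, for large $n$,
\[
\E\exp\{A\beta_n\|\mu^n-\Pi_N\mu^n\|\}\le CNe^{CA^2\beta_n/N}.
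\]
Markov's inequality with $A=\varepsilon N/(2C)$ gives \eqref{approx}.
\end{proof}

\subsection{Properties of the rate function}\label{sub:rate} Let $\mathbb H$ be the Hilbert space obtained by completing $\mathcal D\times C^{1,\infty}$, modulo null vectors, for
\[
\|(\phi,H)\|_{\mathbb H}^2=q(\phi)+2[H,H].
\]
Note that $0\le q(\phi)\le2K\|\phi\|_\infty^2$. The pair $\mathbf h^{t,\varphi}=(h_0^{t,\varphi},h^{t,\varphi})$ belongs to $\mathbb H$. Indeed, for $t<T$ it is the limit as $\varepsilon\to0$ of $(h_0^{t,\varphi},H^\varepsilon)$, where $H^\varepsilon$ is a fixed $C^{1,\infty}$ extension of $h^{t,\varphi}|_{[0,t]}$, multiplied by a smooth cutoff that decreases from $1$ to $0$ on $[t,t+\varepsilon]$.

The right side of \eqref{laplace} equals $\frac12\|\sum_j\mathbf h^{t_j,\varphi_j}\|_{\mathbb H}^2$. Comparing it with \eqref{incr}, we obtain
\begin{equation}\label{holder}
\|\mathbf h^{t,\varphi}\|_{\mathbb H}\le C\|\varphi\|_{C^2},\qquad\|\mathbf h^{t,\varphi}-\mathbf h^{s,\varphi}\|_{\mathbb H}\le C|t-s|^{1/2}\|\varphi\|_{C^2}.
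\end{equation}
For $v\in\mathbb H$ define a path $\mathcal Sv$ by $\<(\mathcal Sv)_t,\varphi\>=(v,\mathbf h^{t,\varphi})_{\mathbb H}$. By \eqref{holder} and \eqref{modes}, $\mathcal S$ is a bounded linear map from $\mathbb H$ to $C([0,T],\mathcal H_{-r})$, and
\begin{equation}\label{compact}
\|\mathcal Sv-\Pi_N\mathcal Sv\|\le CN^{-1/2}\|v\|_{\mathbb H}.
\end{equation}
In particular $\mathcal S$ is compact.

\begin{lemma}\label{lem:rate}
$\mathcal Q_T(\mu)=\frac12\|v\|_{\mathbb H}^2$ if $\mu=\mathcal Sv$ for some $v\in\mathbb H$, and $\mathcal Q_T(\mu)=\infty$ otherwise. In particular, $\mathcal Q_T$ has compact level sets.
\end{lemma}

\begin{proof}
Let $l_\mu(\phi,H)=\<\mu_0,\phi\>+\ell_T(\mu,H)$, so that $\mathcal Q_T(\mu)=\sup\{l_\mu(\cdot)-\frac12\|\cdot\|_{\mathbb H}^2\}$. By the Riesz theorem, $\mathcal Q_T(\mu)$ is finite if and only if $l_\mu=(v,\cdot)_{\mathbb H}$ for some $v$, and then it equals $\frac12\|v\|_{\mathbb H}^2$.

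Suppose that $l_\mu=(v,\cdot)_{\mathbb H}$. We have $l_\mu(\mathbf h^{T,\varphi})=\<\mu_T,\varphi\>$. For $t<T$, right continuity of $\mu$ gives $l_\mu(h_0^{t,\varphi},H^\varepsilon)\to\<\mu_t,\varphi\>$. Hence $\mu=\mathcal Sv$. Conversely, Duhamel's formula gives
\[
(\phi,H)=\mathbf h^{0,\phi-H_0}+\mathbf h^{T,H_T}-\int_0^T\mathbf h^{s,(\partial_s+\mathcal A_s)H_s}\,ds\quad\text{in }\mathbb H .
\]
Taking the scalar product with $v$ shows that $l_{\mathcal Sv}=(v,\cdot)_{\mathbb H}$. The last claim holds because a compact operator maps closed balls of a Hilbert space to compact sets.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mdp}}\label{sub:end} The path $\Pi_N\mu^n$ is determined by the finitely many variables $\<\mu^n_{t_j},\mathbf e_k\>$. By \eqref{laplace}, their limiting logarithmic Laplace transform is a finite quadratic form. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} therefore gives the large deviation principle for $\Pi_N\mu^n$ at speed $\beta_n$, with the Legendre transform of this form as rate function. This transform is
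\[
I_N(\varpi)=\min\big\{\tfrac12\|v\|_{\mathbb H}^2:\Pi_N\mathcal Sv=\varpi\big\}=\min\{\mathcal Q_T(\mu):\Pi_N\mu=\varpi\},\qquad\min\emptyset=\infty .
\]

\emph{The upper bound.} Let $\mathcal C$ be closed and $0<M<\inf_{\mathcal C}\mathcal Q_T$. The compact set $\mathcal K=\{\mathcal Q_T\le M\}$ is at distance at least $3\varepsilon$ from $\mathcal C$, for some $\varepsilon>0$. By \eqref{compact} and \eqref{approx}, we can choose $N$ such that $\|\mu-\Pi_N\mu\|\le\varepsilon$ on $\mathcal K$ and the left side of \eqref{approx} is at most $-M$. If $\mu^n\in\mathcal C$ and $\|\mu^n-\Pi_N\mu^n\|\le\varepsilon$, then $\Pi_N\mu^n$ lies in the closed set $\{\varpi:\operatorname{dist}(\varpi,\Pi_N\mathcal K)\ge\varepsilon\}$, on which $I_N\ge M$. Thus $\limsup\beta_n^{-1}\log\P(\mu^n\in\mathcal C)\le-M$, and we let $M$ increase to $\inf_{\mathcal C}\mathcal Q_T$.

\emph{The lower bound.} Let $\mathcal O$ be open, and let $\mu\in\mathcal O$ satisfy $\mathcal Q_T(\mu)<\infty$. Take $\varepsilon>0$ such that the ball of radius $3\varepsilon$ around $\mu$ is contained in $\mathcal O$. Choose $N$ such that $\|\mu-\Pi_N\mu\|<\varepsilon$ and the left side of \eqref{approx} is less than $-\mathcal Q_T(\mu)$. Then
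\[
\P(\mu^n\in\mathcal O)\ge\P\big(\|\Pi_N\mu^n-\Pi_N\mu\|<\varepsilon\big)-\P\big(\|\mu^n-\Pi_N\mu^n\|>\varepsilon\big).
\]
Since $I_N(\Pi_N\mu)\le\mathcal Q_T(\mu)$, we obtain $\liminf\beta_n^{-1}\log\P(\mu^n\in\mathcal O)\ge-\mathcal Q_T(\mu)$. \qed

\section{The centering}\label{sec:center}

In this section we prove Theorem \ref{thm:center}. Subsection \ref{sub:second} estimates second derivatives of the semigroup. These control the difference between the mean and the hydrodynamic profile, from above in Subsection \ref{sub:a} and from below in Subsection \ref{sub:b}.

\subsection{Second derivatives}\label{sub:second} Let $\partial_xf=(1-2\eta_x)D_xf$ be the value of $f$ at $\eta_x=1$ minus its value at $\eta_x=0$. Then $\partial_x\partial_x=0$, $L_n^{\rm r}f=\sum_z\zeta_z\partial_zf$, and
\begin{equation}\label{leibniz}
\partial_x(fg)=f\,\partial_xg+g\,\partial_xf+(1-2\eta_x)\,\partial_xf\,\partial_xg .
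\end{equation}
Fix $J:\T_n^d\to[-1,1]$. Put
\[
f=\sum_xJ(x)\eta_x,\qquad U_t=P_tf,\qquad w_t(x,y,\eta)=\partial_x\partial_yU_t(\eta)\quad(x\ne y).
\]
Consider the Markov chain $(X_s,X'_s,\eta(s))$ in which $\eta$ evolves by $L_n$ and two marked sites are carried along by its exchanges. The marked sites form a stirring pair. Let $\hat L$ be the generator of this chain and $\hat E$ its expectation.

\begin{lemma}\label{lem:second}
For $t\le T$ we have $\|w_t\|_\infty\le Cn^{-2}g_d(n)$, and, uniformly in $x,y,\eta$,
\begin{equation}\label{fk}
w_t(x,y,\eta)=\int_0^t\hat E_{x,y,\eta}\Big[\sum_z\big(\partial_{X_s}\partial_{X'_s}\zeta_z\cdot\partial_zU_{t-s}\big)(\eta(s))\Big]ds+O\Big(\int_0^t\|w_s\|_\infty ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\partial_x\partial_y$ to $\partial_tU=L_nU$. The exchange part gives exactly the exchange part of $\hat Lw$. Expand $\partial_x\partial_y(\zeta_z\partial_zU)$ by \eqref{leibniz}. Two of the terms are $\zeta_z\partial_zw$ and $\partial_x\partial_y\zeta_z\cdot\partial_zU$. Every other term contains a derivative of $\zeta_z$ in $x$ or $y$ and at least two derivatives of $U$. It is thus $O(\|w_t\|_\infty)$, and it vanishes unless $z\in\{x,y\}+B$. Hence
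\[
\partial_tw_t=\hat Lw_t+\sum_z\partial_x\partial_y\zeta_z\cdot\partial_zU_t+O(\|w_t\|_\infty).
\]
As $w_0=0$, Duhamel's formula gives \eqref{fk}. The sum over $z$ in \eqref{fk} is bounded by Lemma \ref{lem:lip}, and it vanishes unless $X_s-X'_s\in B+B$. By \eqref{two}, the first integral is $O(n^{-2}g_d(n))$. We conclude by Gr\"onwall's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:center}(a)}\label{sub:a} Let $E_s$ be the expectation under the product measure with marginals $\rho_x=\rho(s,x/n)$. Differentiating $s\mapsto E_s[U_{t-s}]$, we find
\begin{equation}\label{duhamel}
\sum_xJ(x)\big(\E\eta_x(t)-\rho(t,\tfrac xn)\big)=\int_0^t\Big\{E_s[L_nU_{t-s}]-\sum_x(\partial_s\rho_x)\,E_s[\partial_xU_{t-s}]\Big\}ds .
\end{equation}
Write $U=U_{t-s}$ and $w=w_{t-s}$. Since $U$ is affine in each of $\eta_x$ and $\eta_y$,
\[
E_s[D_{x,y}U]=(\rho_y-\rho_x)E_s[\partial_xU-\partial_yU]-(\rho_y-\rho_x)^2E_s[\partial_x\partial_yU].
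\]
Summing over bonds,
\[
E_s[n^2L_n^{\rm ex}U]=\sum_x(\Delta_n\rho)_x\,E_s[\partial_xU]+O(n^d\|w\|_\infty).
\]
The function $\partial_zU$ varies by at most $|B|\,\|w\|_\infty$ when the configuration is changed inside $z+B$. Therefore $E_s[\zeta_z\partial_zU]=E_s[\zeta_z]E_s[\partial_zU]+O(\|w\|_\infty)$.

Now $E_s[\zeta_z]$ is a polynomial in $(\rho_{z+y})_{y\in B}$. Since $c$ is symmetric, its gradient at a constant profile is even in $y$. So the term of order $1/n$ in its Taylor expansion vanishes, and $E_s[\zeta_z]=F(\rho_z)+O(n^{-2})$. By the hydrodynamic equation and Lemmas \ref{lem:lip} and \ref{lem:second}, the integrand in \eqref{duhamel} is $O(n^{d-2}g_d(n))$, uniformly in $J$. This proves \eqref{bias}.

It follows that $\hat\mu^n-\mu^n$ is a deterministic path of norm at most $Cn^{d-2}g_d(n)/a_n$. This tends to zero if $a_n\gg n^{d/2}$ and $a_n\gg n^{d-2}$. The MDP then passes from $\mu^n$ to $\hat\mu^n$. \qed

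\subsection{Proof of Theorem \ref{thm:center}(b)}\label{sub:b} Take $J\equiv1$. Then $L_nf=L_n^{\rm r}f$ has bounded Lipschitz constant, so $\partial_xU_s=1+O(s)$ by Lemma \ref{lem:lip}. For the rates \eqref{rates},
\[
\sum_z\partial_x\partial_y\zeta_z\cdot\partial_zU=-\frac\lambda{2d}\mathbf 1_{\{x\sim y\}}(\partial_xU+\partial_yU).
\]
Since $d\ge3$, Lemma \ref{lem:second} and \eqref{two} give
\[
w_t(x,y,\eta)=-\frac\lambda d\int_0^tP(X^x_s\sim X^y_s)\,ds+O(tn^{-2}).
\]
Let $x\sim y$. With probability at least $e^{-4d}$, neither label moves before time $n^{-2}$. So the integral is at least $e^{-4d}n^{-2}$ for $t\ge n^{-2}$. Hence there is $t_0\in(0,T]$, independent of $n$, such that
\begin{equation}\label{sign}
\lambda\,w_t(x,y,\eta)\le-\frac{\lambda^2e^{-4d}}{2d}\,n^{-2}\qquad\text{for }x\sim y,\quad n^{-2}\le t\le t_0 .
\end{equation}

The measure $\nu^n_{\rho_*}$ is invariant under exchanges, $F(\rho_*)=0$, and $\partial_zU$ does not depend on $\eta_z$. Therefore
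\[
E_{\nu^n_{\rho_*}}[L_nU_s]=\frac{\lambda(1-\rho_*)}{2d}\sum_z\sum_{y\sim z}E_{\nu^n_{\rho_*}}[(\eta_y-\rho_*)\partial_zU_s]
=\frac{(1-\rho_*)\chi(\rho_*)}{2d}\sum_z\sum_{y\sim z}E_{\nu^n_{\rho_*}}[\lambda w_s(y,z,\cdot)].
\]
Integrate over $s\in[0,t_0]$, using \eqref{sign}. The interval $[0,n^{-2}]$ contributes $O(n^{d-4})$. By translation invariance we obtain $\E\eta_x(t_0)\le\rho_*-\varepsilon_0n^{-2}$ for some $\varepsilon_0>0$ and all large $n$.

Suppose that $a_n/n^{d-2}$ is bounded along a subsequence. Along it, $\<\hat\mu^n_{t_0},1\>\le\<\mu^n_{t_0},1\>-2\varepsilon$ for some $\varepsilon>0$, while $\<\mu^n_{t_0},1\>\to0$ in probability by \eqref{conc2}. So $\hat\mu^n$ lies in the closed set $\mathcal C=\{\mu:\<\mu_{t_0},1\>\le-\varepsilon\}$ with probability tending to one. But $\inf_{\mathcal C}\mathcal Q_T>0$ by Lemma \ref{lem:rate} and \eqref{holder}. Thus the MDP upper bound fails. \qed

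\section{The stationary state}\label{sec:ness}

In this section the rates are given by \eqref{rates}. In Subsection \ref{sub:contr} we show that the semigroup contracts Lipschitz constants, uniformly in $n$. In Subsection \ref{sub:nessproof} we verify the three parts of Assumption \ref{ass:init} for $\nu^n_{\rm ss}$.

\subsection{A contraction estimate}\label{sub:contr}

\begin{lemma}\label{lem:contr}
For all $a,b>0$ and $\lambda>-a$, there are $C,\kappa>0$ such that $\Lip(P_tf)\le Ce^{-\kappa t}\Lip(f)$ for all $n$, $t$ and $f$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda\le0$, and let $u_t(x,\eta)=\partial_xP_tf(\eta)$. Let $\hat L$ now denote the generator of the process with one marked site. By the product rule,
\[
\partial_tu_t(x,\eta)=\hat Lu_t(x,\eta)+\partial_x\zeta_x(\eta)\,u_t(x,\eta)+\sum_{z\sim x}\partial_x\zeta_z(\eta)\,u_t(z,\eta^x).
\]
Here $\partial_x\zeta_x=-a-b+\frac{|\lambda|}{2d}\sum_{z\sim x}\eta_z$, and $|\partial_x\zeta_z|=\frac{|\lambda|}{2d}(1-\eta_z)$ for $z\sim x$. Evaluating the equation at a point where $|u_t|$ is maximal, we get, for almost every $t$,
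\[
\frac d{dt}\|u_t\|_\infty\le(|\lambda|-a-b)\|u_t\|_\infty\le-b\|u_t\|_\infty .
\]

Now let $\lambda>0$. We use the graphical construction of additive processes, see \cite[Chapter III]{Liggett}. Besides the exchanges, each $\eta_x$ is set to $1$ at rate $a$, is set to $0$ at rate $b$, and is replaced by $\eta_x\vee\eta_y$ at rate $\lambda/(2d)$ for each $y\sim x$. All these maps commute with the pointwise maximum of configurations, and so does the resulting random flow $\Theta_t$.

Let $\mathbf 0$ be the empty configuration, let $\mathbf 1_x$ have a single particle at $x$, and let $\mathcal N=\sum_z\eta_z$. We have $\Theta_t(\eta\vee\mathbf 1_x)=\Theta_t(\eta)\vee\Theta_t(\mathbf 1_x)$ and $\Theta_t(\eta)\ge\Theta_t(\mathbf 0)$. Hence $\Theta_t(\eta\vee\mathbf 1_x)$ and $\Theta_t(\eta)$ differ in at most $\mathcal N(\Theta_t(\mathbf 1_x))-\mathcal N(\Theta_t(\mathbf 0))$ sites. It follows that
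\[
\Lip(P_tf)\le\mathfrak d(t)\Lip(f),\qquad\mathfrak d(t):=P_t\mathcal N(\mathbf 1_x)-P_t\mathcal N(\mathbf 0),
\]
and $\mathfrak d(t)$ does not depend on $x$. By the backward equation, $\frac d{dt}P_t\mathcal N(\mathbf 0)=an^d\,\mathfrak d(t)$. Since $\mathcal N\le n^d$, we get $\int_0^\infty\mathfrak d(t)\,dt\le1/a$. So there is $\tau\in(0,2/a]$, possibly depending on $n$, with $\mathfrak d(\tau)\le1/2$. By Lemma \ref{lem:lip},
\[
\Lip(P_tf)\le2^{-\lfloor t/\tau\rfloor}e^{\gamma\tau}\Lip(f)\le2e^{2\gamma/a}\,2^{-at/2}\Lip(f).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ness}}\label{sub:nessproof}
\emph{Part (i).} Iterating \eqref{conc} over unit time intervals and using Lemma \ref{lem:contr}, we obtain
\[
\log P_ke^f\le P_kf+Cn^d\sum_{j<k}\Lip(P_jf)^2\le P_kf+Kn^d\Lip(f)^2,
\]
with $K$ independent of $k$ and $n$. Letting $k\to\infty$ proves (i). In particular, $\operatorname{Var}(f)\le2Kn^d\Lip(f)^2$ under $\nu^n_{\rm ss}$.

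\emph{Part (ii).} All expectations in this part are under $\nu^n_{\rm ss}$, which by uniqueness is invariant under all lattice symmetries. Let $e_1$ be a unit vector and $m=E[\eta_0]$. For $z\ne0$ set
\[
\varphi(z)=\Cov(\eta_0,\eta_z),\qquad\psi(z)=\Cov(\zeta_0,\eta_z)+\Cov(\eta_0,\zeta_z),
\]
and put $\varphi(0)=\varphi(e_1)$, $\psi(0)=0$. The identity $E[L_n\eta_0]=0$ reads
\begin{equation}\label{statmean}
0=E[\zeta_0]=F(m)-\lambda\varphi(0).
\end{equation}
The identity $E[L_n(\eta_0\eta_z)]=0$ gives $2\Delta_n\varphi(z)=-\psi(z)$ for $z\neq0$. At $z=0$ both sides of this equation vanish.

For local functions $\xi,\xi'$ and $k\in\Z^d$, translation invariance gives
\[
\sum_z\Cov(\xi_0,\xi'_z)e^{2\pi ik\cdot z/n}=n^{-d}\Cov\Big(\sum_xe^{-2\pi ik\cdot x/n}\xi_x,\ \sum_ze^{2\pi ik\cdot z/n}\xi'_z\Big).
\]
By part (i), this is bounded uniformly in $k$ and $n$. Hence the Fourier sums $\hat\varphi(k)$ and $\hat\psi(k)$ are bounded. For $k\in(-n/2,n/2]^d$, the corresponding eigenvalue of $-\Delta_n$ is at least $16|k|^2$, so $|\hat\varphi(k)|\le C/(1+|k|^2)$. Fourier inversion yields
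\[
|\varphi(0)|\le Cn^{-d}\sum_{k\in(-n/2,n/2]^d}\frac1{1+|k|^2}\le Cn^{-2}g_d(n).
\]
Since $\rho_*$ is a simple zero of $F$ and the only one in $[0,1]$, \eqref{statmean} gives $|m-\rho_*|\le Cn^{-2}g_d(n)$. This proves (ii), with $\rho_0\equiv\rho_*$.

\emph{Part (iii).} Apply Proposition \ref{prop:laplace} with an arbitrary horizon $T$ and the single pair $(T,\phi)$. Then $h_s=e^{(T-s)(\Delta+F'(\rho_*))}\phi$, and $\|h_0\|_\infty\le e^{F'(\rho_*)T}\|\phi\|_\infty$. By stationarity, the two middle terms in the proposition are $\Lambda^-(\phi)$ and $\Lambda^+(\phi)$. By Jensen's inequality and part (i), $0\le\Lambda^-\le\Lambda^+\le K\|\cdot\|_\infty^2$. Therefore
\[
\frac{[h,h]}p\le\Lambda^-(\phi)\le\Lambda^+(\phi)\le pKe^{2F'(\rho_*)T}\|\phi\|_\infty^2+p[h,h].
\]
Expanding in the basis $\mathbf e_k$ shows that $[h,h]\to q(\phi)/2$ as $T\to\infty$, with $q$ given by \eqref{qss}. Letting $T\to\infty$ and then $p\downarrow1$ proves (iii).

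Theorem \ref{thm:mdp} now applies. The statement for $\mu_0^n$ follows by the contraction principle, since Lemma \ref{lem:rate} with $v=(v_0,0)$ shows that the infimum of $\mathcal Q_T$ over the paths starting at $\mu_0$ is $\mathcal Q_0(\mu_0)$. The statement for $\hat\mu^n$ follows from the bound on $|m-\rho_*|$, as at the end of Subsection \ref{sub:a}. \qed

\begin{thebibliography}{99}

\bibitem{Andjel} E.~D. Andjel. Finite exclusion process and independent random walks. \emph{Braz. J. Probab. Stat.}, 27:227--244, 2013.

\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en, and T.~M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22:521--567, 2009.

\bibitem{CDP} P.~Caputo, P.~Dai~Pra, and G.~Posta. Convex entropy decay via the Bochner--Bakry--Emery approach. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:734--753, 2009.

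\bibitem{CCR1} J.-R. Chazottes, P.~Collet, and F.~Redig. Coupling, concentration inequalities and stochastic dynamics. arXiv:0708.2152, 2007.

\bibitem{CCR2} J.-R. Chazottes, P.~Collet, and F.~Redig. Evolution of Gaussian concentration bounds under diffusions. arXiv:1903.07915, 2019.

\bibitem{DFL} A.~De~Masi, P.~A. Ferrari, and J.~L. Lebowitz. Reaction-diffusion equations for interacting particle systems. \emph{J. Stat. Phys.}, 44:589--644, 1986.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{GQ} F.~Q. Gao and J.~Quastel. Moderate deviations from the hydrodynamic limit of the symmetric exclusion process. \emph{Sci. China Ser. A}, 46:577--592, 2003.

\bibitem{GJMM} P.~Gon\c{c}alves, M.~Jara, R.~Marinho, and O.~Menezes. CLT for NESS of a reaction-diffusion model. \emph{Probab. Theory Related Fields}, 2024. arXiv:2211.04835.

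\bibitem{JM1} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526, 2018.

\bibitem{JM2} M.~Jara and O.~Menezes. Non-equilibrium fluctuations for a reaction-diffusion model via relative entropy. \emph{Markov Process. Related Fields}, 26:95--124, 2020.

\bibitem{JLV} G.~Jona-Lasinio, C.~Landim, and M.~E. Vares. Large deviations for a reaction diffusion model. \emph{Probab. Theory Related Fields}, 97:339--361, 1993.

\bibitem{KL} C.~Kipnis and C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{LS} C.~Landim and S.~Sethuraman. Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897, 2026.

\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{Liggett} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

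\bibitem{PP} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}, 23:140--160, 2014.

\bibitem{Xue} X.~F. Xue. Nonequilibrium moderate deviations from hydrodynamics of the simple symmetric exclusion process. \emph{Electron. Commun. Probab.}, 29:1--16, 2024.

\bibitem{Zhao} L.~Zhao. Moderate deviation principles for a reaction diffusion model in non-equilibrium. arXiv:2408.11633, 2024.

\bibitem{Zhao2} L.~Zhao. Nonequilibrium fluctuations and moderate deviations for the occupation time of the SSEP with Glauber dynamics. arXiv:2604.10509, 2026.

\end{thebibliography}

\end{document}
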